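\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\aug}{\mathrm{aug}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iso}{\cong}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
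\newtheorem{question}[theorem]{Question}

\title{Lower central factors and modular group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that the group algebra of a finite $p$-group $G$ over any field of characteristic $p$
determines the abelian group $\gamma_2(G)/\gamma_3(G)$ and, more generally, every lower central
factor of $G/\gamma_3(G)^pG''$. It follows that the group algebra determines the nilpotency class
of $G$ when $G$ is metabelian and $\gamma_3(G)$ has exponent $p$.
\end{abstract}

\tableofcontents

\section{Introduction}

If $G$ is a finite $p$-group and $k$ is a field of characteristic $p$, then the group algebra $kG$
is a local ring, and the modular isomorphism problem asks how much of $G$ this ring
remembers~\cite{brauer}. It need not remember everything: Garc\'ia-Lucas, Margolis, and del
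R\'io found non-isomorphic $2$-groups with isomorphic group algebras~\cite{glmdr}. A feature of $G$
is called an \emph{invariant} of $kG$ if it is shared by every group $H$ for which $kH\iso kG$ as
$k$-algebras.

The abelianization $\gamma_1(G)/\gamma_2(G)$ has long been known to be an
invariant~\cite{deskins,passman}. The rest of the lower central series has resisted. It is an open
problem whether the nilpotency class is an invariant~\cite[Problem~8.5]{margolis}, and in discussing
that problem Margolis records that the abelianization is the only subquotient of the series known to
be one.

The known results restrict either the group or the part of the series which is seen.
Sandling proved that $\bF_pG$ determines $G/\gamma_2(G)^p\gamma_3(G)$~\cite{sandling}. The class is
an invariant when $G'$ is elementary abelian~\cite{baginski-caranti}, and when $G'$ is cyclic, $G$
has exponent $p$, or $G$ has class two~\cite{baginski-konovalov}. Margolis and Stanojkovski proved
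that $\gamma_2(G)$ and $\gamma_3(G)$ are invariants of $\bF_pG$ when $p$ is odd, $G$ is
$2$-generated of class three, and $\gamma_3(G)$ has exponent $p$~\cite[Thm.~4.1]{margolis-stanojkovski}.
Recently, Tuzzolo showed that $\bF_pG$ determines $G/G^p\gamma_p(G)$~\cite{tuzzolo}.

This paper settles the question for the second factor, for all $p$, $k$, and $G$.

\begin{introthm}\label{thm:second}
    Let $G$ and $H$ be finite $p$-groups and let $k$ be a field of characteristic $p$. If
    $kG\iso kH$, then $\gamma_2(G)/\gamma_3(G)\iso\gamma_2(H)/\gamma_3(H)$.
\end{introthm}

The proof reaches further down the series. For a group $X$ and $n\geq 3$, consider the abelian group
\[
    Q_n(X)=\gamma_2(X)\big/\gamma_n(X)\gamma_3(X)^pX''.
\]
Here $X''$ is the second derived subgroup and $Y^p$ is the subgroup generated by the $p$th powers in
$Y$. Note that $Q_3(X)=\gamma_2(X)/\gamma_3(X)$.

\begin{introthm}\label{thm:main}
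    If $kG\iso kH$, then $Q_n(G)\iso Q_n(H)$ for every $n\geq 3$.
\end{introthm}

\begin{introcor}\label{cor:class}
    Suppose that $kG\iso kH$.
    \begin{enumerate}
        \item[{\em (a)}] The groups $\gamma_3(G)$ and $\gamma_3(H)$ have the same order, and
            $\gamma_3(G)/\gamma_4(G)$ and $\gamma_3(H)/\gamma_4(H)$ have the same rank.
        \item[{\em (b)}] The groups $G/\gamma_3(G)^pG''$ and $H/\gamma_3(H)^pH''$ have isomorphic
            lower central factors in every degree.
        \item[{\em (c)}] If $G$ is metabelian and $\gamma_3(G)^p=1$, then the same holds for $H$,
            and $\gamma_n(G)\iso\gamma_n(H)$ for all $n\geq 2$. In particular, $G$ and $H$ have the
            same nilpotency class.
    \end{enumerate}
\end{introcor}

Part (c) contains the theorem of Margolis and Stanojkovski and removes its hypotheses on the prime,
the field, and the number of generators. It also allows any nilpotency class, with no bound on the
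exponent of $G'$.

The difficulty is that $\gamma_3(G)$ may meet $\gamma_2(G)^p$ non-trivially, and the ideals built
from commutators in $kG$ do not separate the two. For instance, the third Lie power of $kG$ cuts out
the subgroup $\gamma_3(G)\gamma_2(G)^p$~\cite{passi-sehgal}. We work instead with the group
$V=1+\mathrm{rad}(kG)$, which does separate them.

\begin{introthm}\label{thm:units}
    The map $Q_n(G)\rightarrow Q_n(V)$ is injective for every $n\geq 3$, and it is split if
    $k=\bF_p$. In particular, $G\cap\gamma_3(V)=\gamma_3(G)$.
\end{introthm}

The splitting comes from a homomorphism which we call the Witt trace. It is defined by lifting a
unit to the group algebra over the Witt vectors of $k$ and summing some of its coefficients. It
depends on the group basis $G$, so Theorem~\ref{thm:units} alone yields no invariant. The main point
of the paper is that a suitable Witt trace is congruent modulo $p$ to a Frobenius power of a map
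which is intrinsic to the algebra; see Proposition~\ref{prop:frobenius}.

Several ingredients are borrowed. Comparing $p$-adic logarithms of units with traces is the method
of Oliver~\cite{oliver}, which Garc\'ia-Rodr\'iguez, Jaikin-Zapirain, and Jezernik used to study the
abelianization of $V$~\cite{gjj}. The congruence rests on the invariance of logarithmic forms under
the Cartier operator~\cite{cartier}. Extracting invariants from the kernels of power maps goes back
to Passman and K\"ulshammer~\cite{passman,kulshammer}. We prove the versions of these facts which
we need.

The same argument applies to other commutator subgroups. For $N$ normal in $G$, let $I(N,G)$ denote
the kernel of $kG\rightarrow k[G/N]$.

\begin{introthm}\label{thm:relative}
    Let $G'\leq N\leq G$ and $H'\leq L\leq H$. If some isomorphism $kG\rightarrow kH$ carries
    $I(N,G)$ onto $I(L,H)$, then $G'/[N,G]\iso H'/[L,H]$.
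\end{introthm}

We do not settle whether the nilpotency class is an invariant in general, nor whether the group
$G/\gamma_3(G)$ is one. The first case of the lower central series left open by our results is the
following.

\begin{question}
    Does $kG$ determine the exponent of $\gamma_3(G)/\gamma_4(G)$?
\end{question}

\section{The Witt trace}\label{sec:trace}

In this section, we construct homomorphisms out of $\gamma_2(V)$ which detect elements of $G'$ of
arbitrarily large order. An isomorphism of group algebras persists after enlarging the field, so we
assume from now on that $k$ is perfect. We write $W$ for its ring of Witt vectors.

\subsection{Linearizing the commutator ideal}

\begin{notation}
    Commutators are $[g,h]=ghg^{-1}h^{-1}$ and tensor products are over $\bZ$. We let $E=G/G'$ and
    $M=G'/G''$. We write $M$ additively and view it as an $E$-module by conjugation. If
    $\fa\subseteq\bZ E$ is the augmentation ideal, then $\fa^{n-2}M$ is the image of $\gamma_n(G)$
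    for $n\geq 2$. Therefore
    \[
        Q_n(G)=M/(\fa^{n-2}M+p\fa M).
    \]
    For $R=k$ or $R=W$, let $I_R\subseteq RG$ be the augmentation ideal and let $J_R$ be the kernel
    of the map $RG\rightarrow RE$, which we denote by $x\mapsto\bar x$. As $RG$ is local,
    $V_R=1+I_R$ is a group, and $\gamma_2(V_R)\subseteq 1+J_R$. We drop the subscript when $R=k$.
    The reduction map $V_W\rightarrow V$ is surjective, hence so is each map
    $\gamma_n(V_W)\rightarrow\gamma_n(V)$.
\end{notation}

\begin{construction}[Linearization]
    Let $\Delta$ be the augmentation ideal of $RG'$. If $t$ runs over a transversal of $G'$ in $G$,
    then $J_R=\bigoplus_t\Delta t$ and $J_R^2=\bigoplus_t\Delta^2t$. Since
    $\Delta/\Delta^2\iso M\otimes R$, there is an isomorphism
    \[
        \partial\colon J_R/J_R^2\xrightarrow{\ \sim\ }M\otimes RE,\qquad
        (c-1)g\mapsto c\otimes\bar g\quad(c\in G',\ g\in G).
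    \]
    It is a map of $RG$-bimodules, where $g\in G$ acts on the target by
    \[
        (m\otimes e)g=m\otimes e\bar g\quad\text{and}\quad g(m\otimes e)=\bar gm\otimes\bar ge.
    \]
    The formula $D(1+y)=\partial(y)$ defines a group homomorphism
    $D\colon 1+J_R\rightarrow M\otimes RE$. These maps are compatible with reduction from $W$ to $k$.
\end{construction}

\begin{lemma}\label{lem:linear}
    \begin{enumerate}
        \item[{\em (a)}] For $g,h\in G$, we have $\partial(gh-hg)=[g,h]\otimes\bar g\bar h$.
        \item[{\em (b)}] If $v=\sum v_gg$ and $w=\sum w_hh$ are in $V_R$, then
            \[
                D([v,w])=\Big(\sum_{g,h}[g,h]\otimes v_gw_h\,\bar g\bar h\Big)\bar v^{-1}\bar w^{-1}.
            \]
        \item[{\em (c)}] For $n\geq 2$, the group $D(\gamma_n(V_R))$ lies in the image of
            $\fa^{n-2}M\otimes RE$.
    \end{enumerate}
\end{lemma}

\begin{proof}
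    Part (a) follows from $gh-hg=([g,h]-1)hg$, and (b) then follows from
    $[v,w]-1=(vw-wv)v^{-1}w^{-1}$. For (c), let $P_j$ be the image of $\fa^jM\otimes RE$, which is a
    sub-bimodule. The identity $g(m\otimes e)-(m\otimes e)g=(\bar g-1)m\otimes\bar ge$ shows that
    $vy-yv\in P_{j+1}$ whenever $v\in RG$ and $y\in P_j$. If $v\in V_R$ and $w\in 1+J_R$, then
    \[
        D([v,w])=D(vwv^{-1})-D(w)=\big(vD(w)-D(w)v\big)v^{-1}.
    \]
    The claim follows by induction on $n$.
\end{proof}

\begin{construction}[The leading term]\label{const:leading}
    Take $R=k$. Applying the augmentation of $kE$ identifies $J/JI$ with $M\otimes k$, and left
    multiplication by $G$ becomes the action on $M$. For $n\geq 3$, we obtain an isomorphism
    \[
        T_n:=J/(JI+I^{n-2}J)\iso Q_n(G)\otimes k.
    \]
    Let $\eps\colon 1+J\rightarrow J/JI\iso M\otimes k$ be the homomorphism $1+y\mapsto y$, so that
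    $\eps=(\id\otimes\aug)\circ D$. Its target is abelian and killed by $p$. By
    Lemma~\ref{lem:linear}(c), it induces a homomorphism
    \[
        \eps\colon Q_n(V)\rightarrow T_n,
    \]
    whose composition with $Q_n(G)\rightarrow Q_n(V)$ is $x\mapsto x\otimes 1$.
\end{construction}

\begin{remark}\label{rem:intrinsic}
    The ideal $I$ is the radical of $kG$, and $J$ is the ideal generated by the elements $xy-yx$.
    Thus the group $Q_n(V)$, the vector space $T_n$, and the map $\eps$ between them depend only on
    the $k$-algebra $kG$.
\end{remark}

\subsection{Descent from the Witt vectors}

We now measure how $D$ depends on the choice of a lift to $\gamma_2(V_W)$. Let $C\subseteq J_W$ be
the $W$-span of the elements $gh-hg$ for $g,h\in G$. An element of $WG$ lies in $C$ if and only if
its coefficients sum to zero over each conjugacy class.

\begin{lemma}\label{lem:log}
    If $w\in\gamma_2(V_W)$ and $w\equiv 1$ modulo $p$, then $D(w)\in p\,\partial(C)$.
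\end{lemma}

\begin{proof}
    Write $w=1+px$. As $WG/J_W=WE$ is torsion-free, $x$ lies in $J_W$. The numbers $p^{i-1}/i$ are
    $p$-adic integers tending to zero, also when $p=2$. Hence
    \[
        x'=\frac{1}{p}\log(w)=\sum_{i\geq 1}(-1)^{i-1}\frac{p^{i-1}}{i}x^i
    \]
    converges in $J_W$. The ideal $J_W^2$ is closed, so $x'\equiv x$ modulo $J_W^2$ and
    $D(w)=p\,\partial(x')$.

    Let $\rho$ be a representation of $G$ over a finite extension of $W[1/p]$, and let
    $\xi_1,\ldots,\xi_m$ be the eigenvalues of $\rho(x)$. They are integral over $W$, so
    \[
        \mathrm{tr}\,\rho(px')=\sum_i\log(1+p\xi_i)=\log\det\rho(w).
    \]
    This is zero because $w$ is a product of commutators. Thus every irreducible character of $G$
    vanishes on $x'$. These characters span the class functions, so $x'\in C$.
\end{proof}

For a subgroup $S$ with $G'\leq S\leq G$, let $\tau_S\colon M\otimes RE\rightarrow M\otimes R$ be the
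map which sums the coefficients of the elements of $S/G'\subseteq E$.

\begin{proposition}[The Witt trace]\label{prop:trace}
    Let $G'\leq S\leq G$. There is a homomorphism
    \[
        t_S\colon\gamma_2(V)\rightarrow\big(G'/[G,S]^pG''\big)\otimes W
    \]
    such that $t_S(u)$ is the class of $\tau_SD(\tilde u)$ for any lift $\tilde u\in\gamma_2(V_W)$
    of $u$. It has the following properties.
    \begin{enumerate}
        \item[{\em (i)}] If $c\in G'$, then $t_S(c)=c\otimes 1$.
        \item[{\em (ii)}] For $n\geq 2$, the group $t_S(\gamma_n(V))$ lies in the image of
            $\fa^{n-2}M\otimes W$.
    \end{enumerate}
\end{proposition}

\begin{proof}
    By Lemma~\ref{lem:linear}(a), the element $\tau_S\partial(gh-hg)$ is zero unless $gh\in S$, in
    which case it is $[g,h]\otimes 1$. In that case $[g,h]=g^{-1}[g,gh]g$ lies in the normal subgroup
    $[G,S]$. It follows that $p\,\tau_S\partial(C)$ vanishes in the target of $t_S$. By
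    Lemma~\ref{lem:log}, the homomorphism $\tau_SD$ therefore descends along the surjection
    $\gamma_2(V_W)\rightarrow\gamma_2(V)$. For (i), use $c$ as its own lift. For (ii), choose a lift
    in $\gamma_n(V_W)$ and apply Lemma~\ref{lem:linear}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:units}]
    Take $S=G'$, so that $[G,S]=\gamma_3(G)$. By property (ii), the composition
    $\gamma_2(V)\rightarrow Q_n(G)\otimes W$ of $t_S$ with the projection kills $\gamma_n(V)$ and
    $\gamma_3(V)^p$. It kills $V''$ since its target is abelian. We obtain a map
    $Q_n(V)\rightarrow Q_n(G)\otimes W$, whose composition with $Q_n(G)\rightarrow Q_n(V)$ is
    $x\mapsto x\otimes 1$ by (i). This composition is injective, and it is an isomorphism if $k=\bF_p$.
    Injectivity over an imperfect field follows from injectivity over its perfection. Finally,
    $G\cap\gamma_2(V)\subseteq G\cap(1+J)=G'$, so the case $n=3$ gives
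    $G\cap\gamma_3(V)=\gamma_3(G)$.
\end{proof}

\begin{example}
    Let $G$ be the Heisenberg group over $\bZ/p^2$, with generators $g,h$ and central commutator
    $c=[g,h]$. The ideal generated by the elements $xy-yx$ with $x\in J$ contains
    $(c-1)(gh-hg)=(c-1)^2hg$, and hence it contains $c^p-1=(c-1)^p$. So $c^p$ is trivial modulo the
    third Lie power of $kG$. By Theorem~\ref{thm:units}, it is non-trivial modulo $\gamma_3(V)$.
\end{example}

\section{The Witt trace and Frobenius}\label{sec:frobenius}

In this section, we compare the Witt trace with the leading term $\eps$. The first sums the
coefficients over a subgroup of $E$, while the second sums all of them. They are related because
they are applied to logarithmic forms.

\subsection{A Cartier identity}

The next lemma expresses in coordinates that $\mathrm{dlog}\,u\wedge\mathrm{dlog}\,v$ is fixed by the
Cartier operator.

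\begin{lemma}\label{lem:cartier}
    Let $R$ be a commutative $\bF_p$-algebra and let $q$ be a power of $p$. For units $u$ and $v$ of
    $R[[x,y]]$, put
    \[
        \Jac(u,v)=\frac{u_xv_y-u_yv_x}{uv},
    \]
    where subscripts denote partial derivatives. The coefficient of $(xy)^{q-1}$ in $\Jac(u,v)$ is
    the $q$th power of its constant term.
\end{lemma}

\begin{proof}
    Both quantities take products in $u$, or in $v$, to sums. They depend only on $u$ and $v$ modulo
    $(x,y)^{2q}$, and they vanish if $u$ or $v$ is constant. Modulo $(x,y)^{2q}$, every unit is the
    product of a constant and finitely many binomials $1-rx^ay^b$ with $(a,b)\neq(0,0)$. We may thus
    assume that $u=1-rx^ay^b$ and $v=1-sx^cy^d$. With $\delta=ad-bc$, we have
    \[
        xy\,\Jac(u,v)=\delta\sum_{m,n\geq 1}r^ms^nx^{ma+nc}y^{mb+nd}.
    \]
    If $p$ divides $\delta$, this is zero. Otherwise, the equations $ma+nc=mb+nd=q$ have the unique
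    rational solution $(qm_0,qn_0)$, where $m_0=(d-c)/\delta$ and $n_0=(a-b)/\delta$. As $\delta$ is
    prime to $p$, this is a pair of positive integers if and only if $(m_0,n_0)$ is. If it is not,
    the coefficients of $x^qy^q$ and $xy$ both vanish. If it is, they are
    $\delta r^{qm_0}s^{qn_0}$ and $\delta r^{m_0}s^{n_0}$, and $\delta^q=\delta$ in $R$.
\end{proof}

\begin{notation}
    Let $B$ be an abelian group, $R$ a commutative ring, and $\lambda\colon B\times B\rightarrow R$
    an alternating biadditive form. We write $\{-,-\}_\lambda$ for the $R$-bilinear bracket on $RB$
    with $\{g,h\}_\lambda=\lambda(g,h)gh$ for $g,h\in B$. If $\lambda$ factors through a quotient of
    $B$, then the projection to the group algebra of that quotient preserves brackets.
\end{notation}

\begin{lemma}\label{lem:bracket}
    Let $q>1$ be a power of $p$ and let $B$ be a finite abelian group of exponent dividing $q$.
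    Suppose that $\lambda\colon B\times B\rightarrow\bF_p$ is the reduction of an alternating
    biadditive form with values in $\bZ/q$. For units $v$ and $w$ of $kB$, the coefficient of the
    identity element in $\omega=\{v,w\}_\lambda/vw$ is $\aug(\omega)^q$.
\end{lemma}

\begin{proof}
    Write $B=\langle t_1\rangle\times\cdots\times\langle t_r\rangle\times B_0$, where each $t_i$ has
    order $q$ and $B_0$ has exponent dividing $q/p$. A homomorphism $B_0\rightarrow\bZ/q$ is zero
    modulo $p$, so $\lambda(B_0,B)=0$. Let $\theta_i$ be the $kB_0$-linear derivation
    $t_i\,\partial/\partial t_i$ of $kB$. Checking on group elements gives
    $\{v,w\}_\lambda=\sum_{i<j}\lambda(t_i,t_j)(\theta_iv\,\theta_jw-\theta_jv\,\theta_iw)$. As
    $\lambda(t_i,t_j)\in\bF_p$, it is enough to prove the assertion for each of the elements
    \[
        \omega_{ij}=\frac{\theta_iv\,\theta_jw-\theta_jv\,\theta_iw}{vw}.
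    \]

    Let $R$ be the group algebra over $k$ of the product of $B_0$ and the $\langle t_l\rangle$ for
    $l\neq i,j$. Setting $x=t_i-1$ and $y=t_j-1$, we have $kB=R[[x,y]]/(x^q,y^q)$. The partial
    derivatives preserve the ideal $(x^q,y^q)$. Lift $v$ and $w$ to units of $R[[x,y]]$. Then
    $\omega_{ij}$ is the image of $t_it_j\Jac(v,w)$.

    For $0\leq m<q$, the coefficient of $x^{q-1}$ in $(1+x)^m$ is $1$ if $m=q-1$ and is $0$
    otherwise. So the coefficient of $(xy)^{q-1}$ in $\Jac(v,w)$ equals the coefficient of
    $(t_it_j)^{q-1}$ in its image in $kB$, written in the $R$-basis of monomials in $t_i$ and $t_j$.
    This is the coefficient of $t_i^0t_j^0$ in $\omega_{ij}$. By Lemma~\ref{lem:cartier}, it equals
    $z^q$, where $z\in R$ is the value of $\omega_{ij}$ at $t_i=t_j=1$. Since $R$ is the group
    algebra of an abelian group of exponent dividing $q$, we have
    $z^q=\aug(z)^q=\aug(\omega_{ij})^q$, which is a scalar.
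\end{proof}

\subsection{Reduction of the Witt trace modulo $p$}

A homomorphism $\chi\colon G'\rightarrow\bZ/p^a$ induces linear maps
$\chi_W\colon M\otimes W\rightarrow W/p^a$ and $\chi_k\colon M\otimes k\rightarrow k$. We use the
same names for the maps they induce on quotients.

\begin{proposition}[Frobenius congruence]\label{prop:frobenius}
    Let $\chi\colon G'\rightarrow\bZ/p^a$ be a homomorphism with $a\geq 2$, and put $q=p^{a-1}$.
    Let $S$ be a subgroup of $G$ containing $G'G^q$ such that $p\,\chi([G,S])=0$. Then
    $F=\chi_W\circ t_S\colon\gamma_2(V)\rightarrow W/p^a$ is defined, and for every
    $u\in\gamma_2(V)$,
    \[
        F(u)\equiv\chi_k(\eps(u))^q\pmod p.
    \]
\end{proposition}

\begin{proof}
    The map $F$ is defined because $\chi$ kills $[G,S]^pG''$. The hypothesis also says that
    $\chi$ modulo $q$ kills $[G,S]$, which contains $\gamma_3(G)$. Therefore
    $(g,h)\mapsto\chi([g,h])$ modulo $q$ is an alternating biadditive form on $B=G/S$, an abelian
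    group of exponent dividing $q$. Let $\lambda$ be its reduction modulo $p$. We view $\lambda$ as
    a form on $E$ as well.

    Both sides of the congruence are homomorphisms $\gamma_2(V)\rightarrow k$, so we may assume that
    $u=[v,w]$ with $v,w\in V$. By Lemma~\ref{lem:linear}(b), applying $\chi$ modulo $p$ to the first
    factor of $D(u)\in M\otimes kE$ gives
    \[
        \{\bar v,\bar w\}_\lambda/\bar v\bar w\in kE.
    \]
    Let $\omega$ be the image of this element in $kB$. By the definition of $t_S$, the reduction of
    $F(u)$ is the coefficient of the identity in $\omega$. By the definition of $\eps$, we have
    $\chi_k(\eps(u))=\aug(\omega)$. Now apply Lemma~\ref{lem:bracket}.
\end{proof}

\begin{remark}
    The subgroup $S$ is constrained from both sides. It must be small for the Witt trace to be well
    defined modulo $p^a$. It must be large for $G/S$ to have exponent dividing $q$, which is what
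    made $z^q$ a scalar in the proof of Lemma~\ref{lem:bracket}. For this reason we vary $S$ with
    $\chi$, and do not use the single splitting from the proof of Theorem~\ref{thm:units}.
\end{remark}

\section{Invariants of the group algebra}\label{sec:invariants}

In this section, we use Proposition~\ref{prop:frobenius} to read off the cyclic factors of $Q_n(G)$
from the intrinsic map $\eps\colon Q_n(V)\rightarrow T_n$.

\subsection{Counting cyclic factors}

For an abelian group $U$, write $U[p^j]$ for the subgroup of elements killed by $p^j$.

\begin{lemma}\label{lem:counting}
    Let $Q$ be a finite abelian $p$-group, let $U$ be an abelian group, and let
    \[
        Q\xrightarrow{\ \iota\ }U\xrightarrow{\ \eps\ }Q\otimes k
    \]
    be homomorphisms with $\eps\iota(x)=x\otimes 1$. Suppose that, for every surjection
    $\chi\colon Q\rightarrow\bZ/p^a$ with $a\geq 2$, there is a homomorphism
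    $F\colon U\rightarrow W/p^a$ such that $F(u)$ is a unit whenever $\chi_k(\eps(u))\neq 0$.
    Then, for each $j\geq 1$, the dimension of the $k$-span of $\eps(U[p^j])$ is the number of cyclic
    factors of $Q$ of order at most $p^j$.
\end{lemma}

\begin{proof}
    Write $Q=\bigoplus_i\langle x_i\rangle$, where $x_i$ has order $p^{a_i}>1$, and let
    $\chi_i\colon Q\rightarrow\bZ/p^{a_i}$ be the projections. The elements $x_i\otimes 1$ form a
    basis of $Q\otimes k$. If $a_i\leq j$, then $x_i\otimes 1=\eps\iota(x_i)$ lies in
    $\eps(U[p^j])$. If $a_i>j$, then $a_i\geq 2$, and we let $F$ be the homomorphism associated to
    $\chi_i$. A unit of $W/p^{a_i}$ has additive order $p^{a_i}$, so $F(u)$ is not a unit for any
    $u\in U[p^j]$. Hence the $i$th coordinate of $\eps(u)$ vanishes for all such $u$. The span
    therefore has basis the $x_i\otimes 1$ with $a_i\leq j$.
\end{proof}

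\subsection{Lower central factors}

\begin{theorem}\label{thm:formula}
    For $n\geq 3$ and $j\geq 1$, the number of cyclic factors of $Q_n(G)$ of order at most $p^j$ is
    the dimension of the $k$-span of $\eps\big(Q_n(V)[p^j]\big)$ in $T_n$.
\end{theorem}

\begin{proof}
    We check the hypothesis of Lemma~\ref{lem:counting} for the maps
    $Q_n(G)\rightarrow Q_n(V)\rightarrow T_n$ of Construction~\ref{const:leading}. Let
    $\chi\colon Q_n(G)\rightarrow\bZ/p^a$ be a surjection with $a\geq 2$, viewed as a homomorphism
    on $G'$. Put $q=p^{a-1}$ and $S=G'G^q$.

    As $\chi$ kills $\gamma_3(G)^p$, its reduction modulo $q$ kills $\gamma_3(G)$. So
    $(g,h)\mapsto\chi([g,h])$ modulo $q$ is a biadditive form on $E$ with values in $\bZ/q$. Such a
    form vanishes on $E\times E^q$. Hence $\chi([G,S])\subseteq q\bZ/p^a\bZ$, which means that
    $p\,\chi([G,S])=0$. Proposition~\ref{prop:frobenius} now provides a homomorphism
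    $F\colon\gamma_2(V)\rightarrow W/p^a$ such that $F(u)$ is a unit whenever
    $\chi_k(\eps(u))\neq 0$.

    It remains to see that $F$ factors through $Q_n(V)$. It kills $V''$ because its target is
    abelian. Since $\chi$ kills $\fa^{n-2}M$ and $p\fa M$, Proposition~\ref{prop:trace}(ii) shows that
    $F$ kills $\gamma_n(V)$ and $\gamma_3(V)^p$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:second} and~\ref{thm:main}]
    By Remark~\ref{rem:intrinsic}, the dimensions in Theorem~\ref{thm:formula} depend only on the
    $k$-algebra $kG$. As $j$ varies, they determine the abelian group $Q_n(G)$. This proves
    Theorem~\ref{thm:main}, and Theorem~\ref{thm:second} is the case $n=3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
    An isomorphism $kG\iso kH$ induces an isomorphism $k[G/G']\iso k[H/H']$ of the largest
    commutative quotients. So $|G'|=|H'|$. Moreover, $G/G'\iso H/H'$ by the theorem of
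    Deskins~\cite{deskins} that an abelian $p$-group is determined by its group algebra over $k$.

    For (a), we have $|\gamma_3(G)|=|G'|/|Q_3(G)|$. Since $G''\leq\gamma_4(G)$, we also have
    $|\gamma_3(G)/\gamma_3(G)^p\gamma_4(G)|=|Q_4(G)|/|Q_3(G)|$.

    For (b), the first two lower central factors of $G/\gamma_3(G)^pG''$ are $G/G'$ and $Q_3(G)$.
    For $n\geq 3$, the $n$th factor is elementary abelian of order $|Q_{n+1}(G)|/|Q_n(G)|$.

    For (c), take $n$ larger than the nilpotency classes of $G$ and $H$. Then $Q_n(G)=G'$, so
    $|Q_n(H)|=|G'|=|H'|$. This forces $\gamma_3(H)^pH''=1$, and then $H'=Q_n(H)\iso G'$. For
    $m\geq 3$, the groups $\gamma_m(G)$ and $\gamma_m(H)$ are elementary abelian, and they have the
    same order by (b).
\end{proof}

\subsection{Relative commutator subgroups}

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
    Let $V_N=1+I(N,G)$. This is a normal subgroup of $V$ containing $N$ and $\gamma_2(V)$. Put
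    \[
        Q=G'/[N,G],\qquad U=\gamma_2(V)/[V_N,V],\qquad T=J/(JI+IJ+C_N),
    \]
    where $C_N$ is the span of the elements $xy-yx$ with $x\in I(N,G)$ and $y\in kG$. Both $Q$ and
    $U$ are abelian. Let $s\in N$ and $g,h\in G$. By Lemma~\ref{lem:linear}(a), the element $xy-yx$
    for $x=(s-1)g$ and $y=h$ has image $([sg,h]-[g,h])\otimes 1=[s,h]\otimes 1$ in
    $T_3\iso Q_3(G)\otimes k$. Hence $T\iso Q\otimes k$. The identity
    $[v,w]-1=((v-1)w-w(v-1))v^{-1}w^{-1}$ shows that $\eps$ induces a map $U\rightarrow T$. This map
    depends only on the algebra $kG$ and its ideal $I(N,G)$, so it suffices to check the hypothesis
    of Lemma~\ref{lem:counting} for $Q\rightarrow U\rightarrow T$.

    Let $\chi\colon Q\rightarrow\bZ/p^a$ be a surjection with $a\geq 2$. Put $q=p^{a-1}$ and
    $S=NG^q$. Since $\gamma_3(G)\leq[N,G]$, the formula $\mu(g,h)=\chi([g,h])$ defines an alternating
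    biadditive form on $G/N$ with values in $\bZ/p^a$. In particular $p\,\chi([G,S])=0$, and
    Proposition~\ref{prop:frobenius} applies to $F=\chi_W\circ t_S$. We must show that $F([v,w])=0$
    for $v\in V_N$ and $w\in V$.

    Choose lifts $\tilde v,\tilde w\in V_W$ such that $\tilde v$ maps to $1$ in $W[G/N]$. By
    Lemma~\ref{lem:linear}(b), the value $F([v,w])$ is the sum of the coefficients over $S/N$ of
    \[
        \{v_0,w_0\}_\mu/v_0w_0\in(W/p^a)[G/N],
    \]
    where $v_0$ and $w_0$ are the images of $\tilde v$ and $\tilde w$. As $v_0=1$, the bracket
    vanishes.
\end{proof}

Ideals which satisfy the hypothesis of Theorem~\ref{thm:relative} for every isomorphism are studied
in~\cite{mss}. We conclude with the simplest family of them.

\begin{corollary}
    For $j\geq 0$, let $N_j$ be the subgroup of elements $g\in G$ with $g^{p^j}\in G'$. The
    isomorphism type of $G'/[N_j,G]$ is an invariant of $kG$.
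\end{corollary}

\begin{proof}
    The ideal $I(N_j,G)$ consists of those $x\in kG$ for which $x^{p^j}\in J$, so it is preserved by
    every isomorphism of group algebras.
\end{proof}

\end{document}
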